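\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\sloppy
\title[Operator-stable fields by a change of weight]{Operator-stable and operator-self-similar fields by a change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
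A short proof is given that the moving-average and harmonizable operator-stable random fields of Kremer and Scheffler exist and have the stated invariance properties. Both kernels are written as $gw^B$, where $g$ is bounded, $w$ is an integrable scalar function and $B$ is the exponent of the noise. The stochastic integrals then exist by dominated convergence.
\end{abstract}
\maketitle

\section{Introduction}
Self-similarity, whose systematic study goes back to \cite{Lam}, has a natural extension to vector-valued random fields. Given a $d\times d$ matrix $E$ and an $m\times m$ matrix $D$, an $\R^m$-valued field $\X=\{X(t):t\in\R^d\}$ is \emph{$(E,D)$-operator-self-similar}, or $(E,D)$-OSS, if
\begin{equation*}
\{X(c^Et):t\in\R^d\}\overset{fdd}{=}\{c^DX(t):t\in\R^d\},\qquad c>0,
\end{equation*}
in the sense of finite-dimensional distributions, where $c^E=\exp((\ln c)E)$. Symmetric $\alpha$-stable examples were built from homogeneous functions $\phi$ in \cite{BMS} for $m=1$ and in \cite{LX} for general $m$. Kremer and Scheffler \cite{KS} passed to strictly operator-stable noise with a matrix exponent $B$. Their main result consists of Theorems 4.2 and 5.1 of \cite{KS}. It says that, with $q=\tr(E)$ and under conditions on the spectra, the \emph{moving-average} and \emph{harmonizable} representations
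\begin{align}
X(t)&=\int_{\R^d}\big[\phi(t-s)^{D-qB}-\phi(-s)^{D-qB}\big]\,M(ds),\label{eq:ma}\\
\widetilde X(t)&=\re\int_{\R^d}\big(\e^{\im\skp{t}{s}}-1\big)\,\phi(s)^{-D}\phi(s)^{-qB}\,\widetilde M(ds)\label{eq:harm}
\end{align}
are well defined.

The proof in \cite{KS} rests on the description of integrable kernels through L\'evy--Khintchine triplets from \cite{KSint}. The log-characteristic function $\psi$ of the noise is bounded by two different powers of the norm, and the resulting integrals are estimated in generalized polar coordinates. The same two-power condition is used for tempered moving averages in \cite{DKS}. For symmetric laws with symmetric exponents, \cite{KSmulti} describes the integrable kernels by a quasi-norm, again starting from \cite{KSint}.

Our aim is to prove both theorems in full without these tools. If a kernel has the form $f=gw^B$ with a scalar function $w>0$, then operator-stability gives
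\[
\psi(f(s)^*u)=w(s)\,\psi(g(s)^*u).
\]
For bounded $g$ and integrable $w$ this is integrable simply because $\psi$ is continuous. No L\'evy measure, growth estimate for $\psi$ or polar integration formula is needed. One explicit formula for $w$ serves both representations, so each theorem reduces to a pointwise bound on its kernel. The same bound gives stochastic continuity.

Several ingredients are known. For $\alpha$-stable noise, splitting off $w^{1/\alpha}$ is the classical change of control measure that underlies LePage series, see \cite[Chapter 3]{ST} and \cite{BL}. The closest step in \cite{KS} is the extraction of the factor $\phi^{-q}$ from $\psi$ in the harmonizable case. That factor is not integrable, so power bounds on $\psi$ are still needed there; we extract an integrable one. The treatment of the moving-average kernel for large $s$ comes from \cite{BMS,LX}. The invariance and fullness properties are read off from characteristic functions as in \cite{LX,KS}.

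Section 2 introduces the weights. Section 3, which is independent of the others, gives a short proof of the characterization by domains of attraction in \cite[Theorem 3.4]{KS}. Sections 4 and 5 treat \eqref{eq:ma} and \eqref{eq:harm}, together with all properties listed in \cite[Propositions 4.3 and 5.2]{KS}. The H\"older estimates at the end of \cite{KS} are not considered here.

\section{Operator-stable random measures and weights}\label{sec:weights}
We write $\norm{\cdot}$ for the Euclidean norm and its operator norm, and $A^*$ for the adjoint of $A$. Let $\lambda_A$ and $\Lambda_A$ be the smallest and the largest real part of an eigenvalue of $A$, and let $Q(\R^n)$ consist of the $n\times n$ matrices with $\lambda_A>0$. The Jordan form shows that for each $\delta>0$
\begin{equation}\label{eq:jordan}
\norm{r^A}\le Cr^{\lambda_A-\delta}\quad(0<r\le1),\qquad
\norm{r^A}\le Cr^{\Lambda_A+\delta}\quad(r\ge1).
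\end{equation}
Constants $C$ may change from line to line, and we set $0^A=0$. A law is \emph{full} if no affine hyperplane carries it. A field $\X$ is full if $X(t)$ has a full law for all $t\ne0$.

Let $\mu$ be a full, strictly operator-stable law on $\R^n$ with exponent $B\in Q(\R^n)$, see \cite{MS}. Thus $\mu$ is infinitely divisible and $\widehat\mu=\e^\psi$, where $\psi$ is continuous, $\psi(0)=0$ and
\begin{equation}\label{eq:scale}
\psi(r^{B^*}v)=r\,\psi(v),\qquad r>0,\ v\in\R^n.
\end{equation}
Let $M$ be the independently scattered random measure on $\R^d$ such that $M(A)$ has characteristic function $\e^{|A|\psi}$ for every Borel set $A$ of finite Lebesgue measure $|A|$.

A \emph{kernel} is a measurable map $f$ from $\R^d$ to the real $p\times n$ matrices, for some $p$. It is \emph{simple} if it is a finite sum $\sum_jF_j1_{A_j}$ with disjoint sets $A_j$ of finite measure. In this case $I(f):=\sum_jF_jM(A_j)$ satisfies, by independence,
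\begin{equation}\label{eq:cf}
\mathbb E\,\e^{\im\skp{u}{I(f)}}=\exp\int\psi(f(s)^*u)\,ds,\qquad u\in\R^p.
\end{equation}
A kernel $f$ is \emph{$M$-integrable} if there are simple kernels $f_k\to f$ a.e.\ such that $I(f_k1_A)$ converges in probability for every Borel set $A$. One then puts $I(f)=\int f\,dM:=\lim I(f_k)$. From the general theory \cite{RR,KSint} we take only that $M$ exists and that this limit does not depend on the sequence, so that $I$ is linear. (The kernels in \cite{KSint} are square. Rectangular ones reduce to these by treating the rows separately and padding with zeros.)

A \emph{weight} is a function $w\in L^1(\R^d)$ that is positive a.e. We define
\[
\norm{f}_w:=\esssup_{s\in\R^d}\norm{f(s)\,w(s)^{-B}}.
\]
The number $\kappa:=\sup_{0<r\le1}\norm{r^B}$ is finite by \eqref{eq:jordan}. Enlarging a weight costs at most this factor, since for every matrix $F$ with $n$ columns
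\begin{equation}\label{eq:mono}
\norm{Fb^{-B}}=\norm{Fa^{-B}(a/b)^B}\le\kappa\norm{Fa^{-B}},\qquad 0<a\le b.
\end{equation}
If $\norm f_w<\infty$ and $g=fw^{-B}$, then \eqref{eq:scale} gives, for a.e.\ $s$,
\begin{equation}\label{eq:dom}
|\psi(f(s)^*u)|=w(s)\,|\psi(g(s)^*u)|\le w(s)\max_{\norm v\le\norm f_w\norm u}|\psi(v)|.
\end{equation}

\begin{lemma}\label{lem:int}
Let $w,w_1,w_2,\dots$ be weights.
\begin{itemize}
\item[(a)] If $\norm f_w<\infty$, then $f$ is $M$-integrable and \eqref{eq:cf} holds.
\item[(b)] If $f_k\to0$ a.e., $\sup_k\norm{f_k}_{w_k}<\infty$ and $w_k\to w$ in $L^1$, then $I(f_k)\to0$ in probability.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Approximate $g=fw^{-B}$ a.e.\ by uniformly bounded measurable maps $g_k$ with finitely many values, and take simple functions $0\le v_k\uparrow w$. Since $w\in L^1$, each $v_k$ vanishes outside a set of finite measure. Hence the kernels $f_k=g_kv_k^B$ are simple. They converge to $f$ a.e., and $\norm{f_k}_w$ is bounded because $f_kw^{-B}=g_k(v_k/w)^B$. By \eqref{eq:dom} and dominated convergence,
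\[
\int|\psi((f_k(s)-f_l(s))^*u)|\,ds\to0\qquad(k,l\to\infty)
\]
for every $u$. So by \eqref{eq:cf} for simple kernels and L\'evy's continuity theorem, $I(f_k1_A)$ is Cauchy in probability for every Borel set $A$. The same domination carries \eqref{eq:cf} over from $f_k$ to $f$.

(b) Fix $u$. By \eqref{eq:dom} we have $|\psi(f_k^*u)|\le Cw_k$. Therefore
\[
\int|\psi(f_k^*u)|\,ds\le\int\min\{|\psi(f_k^*u)|,Cw\}\,ds+C\norm{w_k-w}_{L^1}\to0,
\]
and the claim follows from \eqref{eq:cf}.
\end{proof}

We now construct the weight. For $E\in Q(\R^d)$, call $\phi:\R^d\to[0,\infty)$ an \emph{$E$-gauge} if it is continuous, positive outside the origin and \emph{$E$-homogeneous}, that is, $\phi(r^Es)=r\phi(s)$ for $r>0$ and $s\ne0$. Put
\[
\omega(r):=\min\{r,1/r\}.
\]

\begin{lemma}\label{lem:weight}
Let $\phi$ be an $E$-gauge, $q=\tr(E)$, $\eps>0$ and $\eta=\eps/\norm B$. Then $\phi(0)=0$ and the sets $\{\phi\le r\}$ are compact. Moreover,
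\[
w:=\phi^{-q}\,\omega(\phi)^{\eta}
\]
is a weight, and for $s\ne0$ and every matrix $F$ with $n$ columns
\begin{equation}\label{eq:test}
\norm{Fw(s)^{-B}}\le\omega(\phi(s))^{-\eps}\,\norm{F\phi(s)^{qB}}.
\end{equation}
\end{lemma}
\begin{proof}
As $r\to0$ we have $r^E\to0$, and so $\phi(0)=0$. For the same reason $\norm{r^{-E}s}$ passes from $\infty$ to $0$ as $r$ runs through $(0,\infty)$, if $s\ne0$. Thus $s=r^E\theta$ for some $r>0$ and some unit vector $\theta$. Since $\phi$ has a positive minimum on the unit sphere, a bound on $\phi(s)=r\phi(\theta)$ bounds $r$, and hence $\norm s$. This proves compactness.

The set $\{\phi\le r\}=r^E\{\phi\le1\}$ has measure $Vr^q$, where $V=|\{\phi\le1\}|<\infty$. Consequently
\[
\int w(s)\,ds=Vq\int_0^\infty\omega(r)^\eta\,\frac{dr}r=\frac{2Vq}\eta<\infty.
\]
Finally, \eqref{eq:test} holds because $w^{-B}=\phi^{qB}\omega(\phi)^{-\eta B}$ and $\norm{a^{-\eta B}}\le a^{-\eta\norm B}=a^{-\eps}$ for $0<a\le1$.
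\end{proof}

The existence proofs use only Lemma \ref{lem:int}(a) and Lemma \ref{lem:weight}. The distributional properties will come from the following routine consequences of \eqref{eq:cf}. As in \cite{KS}, a field is \emph{strictly operator-stable with exponent $B_0$} if its finite-dimensional laws are strictly operator-stable and each finite linear combination of its values has exponent $B_0$.

\begin{cor}\label{cor:prop}
Let $X(t)=I(f_t)$, $t\in\R^d$, where each $f_t$ is an $m\times n$ kernel with $\norm{f_t}_{w_t}<\infty$ for some weight $w_t$. Then
\begin{equation}\label{eq:joint}
\mathbb E\exp\Big(\im\sum_{j=1}^k\skp{u_j}{X(t_j)}\Big)=\exp\int\psi\Big(\sum_{j=1}^kf_{t_j}(s)^*u_j\Big)\,ds,
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(a)] If $f_t(s)B=B_0f_t(s)$ for all $t,s$, then $\X$ is strictly operator-stable with exponent $B_0$.
\item[(b)] If for each $c>0$ there is an invertible matrix $T$ with $f_{c^Et}(Ts)\,|\det T|^B=c^Df_t(s)$ for all $t,s$, then $\X$ is $(E,D)$-OSS.
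\item[(c)] If $u=0$ is the only vector with $f_t(s)^*u=0$ for a.e.\ $s$, then $X(t)$ is full.
\end{itemize}
\end{cor}
\begin{proof}
Stack $f_{t_1},\dots,f_{t_k}$ into one kernel. By \eqref{eq:mono}, Lemma \ref{lem:int}(a) applies to it with the weight $\sum_jw_{t_j}$. This gives \eqref{eq:joint}.

By \eqref{eq:scale}, multiplying the integral in \eqref{eq:joint} by $r$ amounts to replacing each $f_{t_j}$ by $f_{t_j}r^B$. In case (a) this is the same as replacing each $u_j$ by $r^{B_0^*}u_j$. So $(X(t_1),\dots,X(t_k))$ is strictly operator-stable with exponent $B_0\oplus\dots\oplus B_0$, and the choice $u_j=c_ju$ covers linear combinations. For (b), write \eqref{eq:joint} at the points $c^Et_j$, substitute $Ts$ for $s$ and use $r=|\det T|$.

For (c), suppose that $\skp{u}{X(t)}$ is a.s.\ constant. Then $\int\re\psi(af_t(s)^*u)\,ds=0$ for every $a\in\R$. Since $\re\psi\le0$, for a.e.\ $s$ we have $|\widehat\mu(af_t(s)^*u)|=1$ for all rational $a$, and hence for all real $a$. As $\mu$ is full, $f_t(s)^*u=0$ for these $s$. Thus $u=0$.
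\end{proof}

\section{Generalized domains of attraction}
The next theorem contains Theorem 3.4 and Corollary 3.7 of \cite{KS}; for related results see \cite{Lam,HM,DP}. We use the usual convergence of types argument, as does \cite{KS}. The simplification is that the shifts converge automatically once the matrices do. This removes the diagonal argument over $\mathbb Q^d$ and the assumption of stochastic continuity.

\begin{theorem}
Let $E\in Q(\R^d)$, and let $\X$ be an $\R^m$-valued field such that $X(t_0)$ is full for some $t_0$. The following are equivalent.
\begin{itemize}
\item[(i)] For each $r>0$ there are a matrix $G_r$ and a function $b_r:\R^d\to\R^m$ with $\{X(r^Et)\}\overset{fdd}{=}\{G_rX(t)+b_r(t)\}$.
\item[(ii)] There are an $\R^m$-valued field $\mathbb Y$, matrices $A_c$ and functions $a_c:\R^d\to\R^m$ with $\{A_cY(c^Et)+a_c(t)\}\overset{fdd}{\Longrightarrow}\{X(t)\}$ as $c\to\infty$.
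\end{itemize}
This remains true if the shifts in both statements are required to be constant in $t$, or to vanish.
\end{theorem}
\begin{proof}
Assume (i). Taking $t=r^{-E}t_0$ shows that $G_r$ is invertible. So (ii) holds with $\mathbb Y=\X$, $A_c=G_c^{-1}$ and $a_c=-G_c^{-1}b_c$.

Assume (ii). Fix $r$ and put $Z_k(t)=A_{kr}Y((kr)^Et)+a_{kr}(t)$, so that $Z_k\Rightarrow X$. If $u_k$ are unit vectors and $c_k\in\R$, then
\begin{equation}\label{eq:types}
\text{no subsequence of }\skp{u_k}{Z_k(t_0)}+c_k\text{ tends to $0$ in probability.}
\end{equation}
Otherwise, for a limit point $u$ of the corresponding $u_k$, the characteristic function of $\skp u{X(t_0)}$ would have modulus one everywhere, contrary to fullness.

By \eqref{eq:types}, $A_{kr}^*$ has trivial kernel for large $k$. With $P_k=A_kA_{kr}^{-1}$ and $p_k(t)=a_k(r^Et)-P_ka_{kr}(t)$, statement (ii) gives
\begin{equation}\label{eq:conv}
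\{P_kZ_k(t)+p_k(t)\}\overset{fdd}{\Longrightarrow}\{X(r^Et)\}.
\end{equation}
Choose unit vectors $v_k$ with $\norm{P_k^*v_k}=\norm{P_k}$. If $(P_k)$ were unbounded, taking the inner product of \eqref{eq:conv} at $t_0$ with $v_k/\norm{P_k}$ would contradict \eqref{eq:types}. So we may pass to a subsequence along which $P_k\to G_r$, say, and then $P_kZ_k\Rightarrow G_rX$.

Now fix any $t$. By tightness $(p_k(t))$ is bounded. Each of its limit points $b$ satisfies $G_rX(t)+b\overset d=X(r^Et)$. Distinct translates of a probability law are distinct, so there is only one limit point $b_r(t)$. Hence $p_k(t)\to b_r(t)$ for every $t$ along the same subsequence, and \eqref{eq:conv} yields (i). Both directions preserve constant shifts and zero shifts.
\end{proof}

\section{Moving-average representation}
Let $\mu$, $B$ and $M$ be as in Section \ref{sec:weights}, with $n=m$. For $E\in Q(\R^d)$ let $\tau$ be the radial part of the polar coordinates under $E$, see \cite{BMS}. It enters only through the following definition from \cite{BMS}, and we need only that $\tau$ is an $E$-gauge. Given $\beta>0$, an $E$-gauge $\phi$ is \emph{$(\beta,E)$-admissible} if for all $0<a<b$ there is a constant $C$ with
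\begin{equation}\label{eq:adm}
|\phi(x+z)-\phi(z)|\le C\tau(x)^\beta\qquad\text{whenever }\tau(x)\le1,\ a\le\norm z\le b.
\end{equation}
Case (i) below is Theorem 4.2 of \cite{KS}. Case (ii) is covered by the same proof.

\begin{theorem}[Moving-average representation]\label{thm:ma}
Let $D\in Q(\R^m)$, $E\in Q(\R^d)$, $q=\tr(E)$ and $H=D-qB$, and let $\phi$ be a $(\beta,E)$-admissible $E$-gauge. Suppose that
\begin{itemize}
\item[(i)] $\lambda_H+\lambda_{qB}>0$ and $\Lambda_H+\Lambda_{qB}<\beta$, or
\item[(ii)] $DB=BD$ and $\Lambda_D<\beta$.
\end{itemize}
Then $f_t(s):=\phi(t-s)^H-\phi(-s)^H$ is $M$-integrable for every $t\in\R^d$. Hence \eqref{eq:ma} defines a random field $\X$.
\end{theorem}
\begin{proof}
In case (i) apply \eqref{eq:jordan} to $H$ and $qB$, and in case (ii) apply it to $r^Hr^{qB}=r^D$. Either way there is an $\eps>0$ with
\begin{equation}\label{eq:hyp}
\norm{r^Hr^{qB}}\le Cr^\eps\quad(0<r\le1),\qquad
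\norm{r^Hr^{qB}}\le Cr^{\beta-\eps}\quad(r\ge1).
\end{equation}
Let $w$ be the weight of Lemma \ref{lem:weight} for this $\eps$, and put $w_t(s)=w(t-s)+w(-s)$. By Lemma \ref{lem:int}(a) it suffices to show that
\begin{equation}\label{eq:mabound}
\sup_{t\in K}\norm{f_t}_{w_t}<\infty\qquad\text{for every compact }K\subset\R^d.
\end{equation}
Let $t\in K$ and $s\notin\{0,t\}$, and write $r=\phi(-s)$ and $\rho=\phi(t-s)$. The constants below do not depend on $t$ or $s$.

\emph{Large $r$.} The point $z=-r^{-E}s$ lies in the compact set $\{\phi=1\}$, which avoids the origin. For $x=r^{-E}t$ we have $\tau(x)=\tau(t)/r$ and $\phi(x+z)=\rho/r$. Since $\tau$ is bounded on $K$, \eqref{eq:adm} provides an $R\ge1$ such that
\[
|\rho/r-1|\le Cr^{-\beta}\le1/2\qquad\text{for }r\ge R.
\]
The smooth map $a\mapsto a^H$ is Lipschitz on $[1/2,3/2]$. So for $r\ge R$, by \eqref{eq:hyp},
\[
\norm{f_t(s)r^{qB}}=\big\|\big((\rho/r)^H-I_m\big)\,r^Hr^{qB}\big\|\le Cr^{-\beta}r^{\beta-\eps}=C\omega(r)^\eps.
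\]
Now \eqref{eq:test} gives $\norm{f_t(s)w(-s)^{-B}}\le C$.

\emph{Small $r$.} If $r<R$, then $s$ and $t-s$ stay in a bounded set. So $r,\rho\le R'$ for a constant $R'$. By \eqref{eq:hyp} and continuity, $\norm{a^Ha^{qB}}\le C\omega(a)^\eps$ for $0<a\le R'$. Now \eqref{eq:test} gives
\[
\norm{\rho^Hw(t-s)^{-B}}\le C\qquad\text{and}\qquad\norm{r^Hw(-s)^{-B}}\le C.
\]

By \eqref{eq:mono}, all three bounds persist when $w(-s)$ or $w(t-s)$ is replaced by the larger number $w_t(s)$. Since $f_t(s)=\rho^H-r^H$, this proves \eqref{eq:mabound}.
\end{proof}

\begin{prop}
In the setting of Theorem \ref{thm:ma} we have:
\begin{itemize}
\item[(a)] If $D$ and $B$ commute, then $\X$ is strictly operator-stable with exponent $B$ and is $(E,D)$-OSS.
\item[(b)] $\X$ has stationary increments and is stochastically continuous.
\item[(c)] $\X$ is full whenever $H$ is invertible.
\end{itemize}
\end{prop}
\begin{proof}
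(a) Here $f_t(s)$ commutes with $B$, and
\[
f_{c^Et}(c^Es)\,c^{qB}=c^Hf_t(s)c^{qB}=c^Df_t(s).
\]
Apply Corollary \ref{cor:prop}(a), and Corollary \ref{cor:prop}(b) with $T=c^E$.

(b) Since $f_{t+h}(s)-f_h(s)=f_t(s-h)$, a translation in \eqref{eq:joint} shows that $\{X(t+h)-X(h)\}\overset{fdd}{=}\{X(t)\}$. It therefore suffices to check continuity at $0$. Let $t_k\to0$. Then $f_{t_k}(s)\to0$ for $s\ne0$, and $w_{t_k}\to w_0$ in $L^1$ because translation is continuous in $L^1$. By \eqref{eq:mabound} and Lemma \ref{lem:int}(b), $X(t_k)\to0$ in probability.

(c) Let $t\ne0$ and $f_t(s)^*u=0$ a.e. By continuity this holds for all $s\notin\{0,t\}$, and it says that $a^{H^*}u=u$ for $a=\phi(t-s)/\phi(-s)$. On the open segment from $0$ to $t$ this ratio takes every positive value. Differentiating at $a=1$ gives $H^*u=0$, so $u=0$. Now use Corollary \ref{cor:prop}(c).
\end{proof}

\begin{example}
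Condition (i) reads $-q\lambda_B<\lambda_H\le\Lambda_H<\beta-q\Lambda_B$. It can hold only if $q(\Lambda_B-\lambda_B)<\beta$. Condition (ii) puts no such restriction on $B$: it admits $D=cB$ for every $0<c<\beta/\Lambda_B$. For $\beta=1$ this is the range proposed in \cite[Example 4.4]{KS}. For symmetric $B$, compare also the moving averages in \cite{KSmulti}.
\end{example}

\section{Harmonizable representation}
Identify $\C^m$ with $\R^{2m}$ by real and imaginary parts. Let $\widetilde\mu$ be a full, strictly operator-stable law on this space with exponent $B\oplus B$, log-characteristic function $\widetilde\psi$ and random measure $\widetilde M$. The operator $B\oplus B$ is just the real $m\times m$ matrix $B$ acting on $\C^m$, so we denote it by $B$ again. Complex matrices are regarded as real-linear maps, and Section \ref{sec:weights} applies with $n=2m$. The following result contains Theorem 5.1 of \cite{KS}, which asserts the existence of the real part of the integral.

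\begin{theorem}[Harmonizable representation]\label{thm:harm}
Let $D\in Q(\R^m)$ and $E\in Q(\R^d)$ satisfy $\Lambda_D<\lambda_E$. Let $q=\tr(E)$, and let $\phi$ be an $E^*$-gauge. Then
\[
F_t(s):=\big(\e^{\im\skp ts}-1\big)\,\phi(s)^{-D}\phi(s)^{-qB}
\]
is $\widetilde M$-integrable for every $t\in\R^d$. Hence \eqref{eq:harm} defines a random field $\widetilde\X$.
\end{theorem}
\begin{proof}
Fix $0<\eps<\min\{\lambda_D,\lambda_E-\Lambda_D\}$, and let $w$ be the weight of Lemma \ref{lem:weight}, applied with $E^*$. Let $t$ range over a compact set $K$, let $s\ne0$ and put $r=\phi(s)$. The point $r^{-E^*}s$ lies in the compact set $\{\phi=1\}$, so $\norm s\le C\norm{r^E}$. By \eqref{eq:jordan},
\[
\norm{F_t(s)r^{qB}}=\big|\e^{\im\skp ts}-1\big|\,\norm{r^{-D}}\le C\min\{1,\norm{r^E}\}\,\norm{r^{-D}}\le C\omega(r)^\eps.
\]
Now \eqref{eq:test} gives
\begin{equation}\label{eq:hbound}
\sup_{t\in K}\norm{F_t}_w<\infty,
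\end{equation}
and Lemma \ref{lem:int}(a) applies.
\end{proof}

In \cite{KS} the self-similarity in part (a) below is stated for commuting $D$ and $B$. The order of the factors in $F_t$ makes this assumption unnecessary.

\begin{prop}
In the setting of Theorem \ref{thm:harm} we have:
\begin{itemize}
\item[(a)] $\widetilde\X$ is $(E,D)$-OSS. If $D$ and $B$ commute, it is also strictly operator-stable with exponent $B$.
\item[(b)] If $\widetilde\mu$ is invariant under $z\mapsto\e^{\im\theta}z$ for all $\theta\in\R$, then the increments of $\widetilde\X$ are stationary.
\item[(c)] $\widetilde\X$ is stochastically continuous and full.
\end{itemize}
\end{prop}
\begin{proof}
We have $\widetilde X(t)=I(f_t)$ for the $m\times2m$ kernel $f_t(s)z=\re(F_t(s)z)$. It satisfies $\norm{f_t}_w\le\norm{F_t}_w$ and
\begin{equation}\label{eq:adj}
f_t(s)^*u=\big(\e^{-\im\skp ts}-1\big)\,\phi(s)^{-qB^*}\phi(s)^{-D^*}u,\qquad u\in\R^m.
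\end{equation}

(a) For $T=c^{-E^*}$ we have $\det T=c^{-q}$ and $f_{c^Et}(Ts)=c^Df_t(s)c^{qB}$. So Corollary \ref{cor:prop}(b) applies. If $DB=BD$, then $f_t(s)B=Bf_t(s)$, and Corollary \ref{cor:prop}(a) applies.

(b) By \eqref{eq:adj}, $(f_{t+h}(s)-f_h(s))^*u=\e^{-\im\skp hs}f_t(s)^*u$. The assumption and the uniqueness of the continuous logarithm give $\widetilde\psi(\e^{\im\theta}v)=\widetilde\psi(v)$. So the factor $\e^{-\im\skp hs}$ drops out of \eqref{eq:joint}.

(c) If $t_k\to t$, then $F_{t_k}-F_t\to0$ pointwise. Continuity now follows from \eqref{eq:hbound} and Lemma \ref{lem:int}(b) with $w_k=w$. If $t\ne0$ and $u\ne0$, the vector \eqref{eq:adj} vanishes only on the null set $\{s:\skp ts\in2\pi\mathbb Z\}$. Fullness follows from Corollary \ref{cor:prop}(c).
\end{proof}

\end{document}
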